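\documentclass[twocolumn,nofootinbib]{revtex4-1}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{bm}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Li}{\operatorname{Li}_2}

\begin{document}

\title{Exact Sommerfeld factor from the vertex correction in four dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The ladder Bethe-Salpeter equation for the production vertex of two scalar particles exchanging a massless scalar is solved with no instantaneous or nonrelativistic approximation. Each $O(4)$ harmonic of the vertex is a one-dimensional wave function normalized by an inverse Jost function. In terms of their mass-shell values $\psi_n$, the inclusive Sommerfeld factor is $S=1/v-2\sum_n|\psi_n|^2$ at every velocity $v$ and every real coupling $\alpha$. Hence $S\le1/v$, and strong attraction saturates this bound. The threshold value is found to all orders. The Coulomb factor $|\psi(0)|^2$ is recovered with a relative error $O(\alpha\ln\alpha^{-1})$, uniformly in $v$, and this order is optimal.
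\end{abstract}
\maketitle

The Sommerfeld effect is the change that a long-range force produces in the rate for creating or annihilating a slow pair of particles~\cite{Sommerfeld}. In quantum mechanics the unperturbed cross section is multiplied by $|\psi(0)|^2$, where $\psi$ is the scattering wave function. For the potential $-\alpha/r$ this gives
\begin{equation}\label{Coulomb}
S_C=\frac{\pi\alpha/v}{1-e^{-\pi\alpha/v}},
\end{equation}
with $v$ the center-of-mass velocity of either particle.

In field theory the factor comes from ladder corrections to the vertex. Zhang~\cite{Zhang} identified the vertex correction with the inverse Jost function, that is, with $\psi(0)$. His argument first reduces the Bethe-Salpeter equation to three dimensions, by keeping the instantaneous part of the exchange and one pole of each propagator. The same reduction underlies the Green function method~\cite{Fadin}, the results for higher partial waves~\cite{Iengo}, and recent work on unitarization and singular potentials~\cite{Recent}. One would like to know what replaces $\psi(0)$ when the reduction is not made, and how large an error it causes.

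Exact relativistic amplitudes are known for a particle in a static Coulomb field~\cite{Hill}. For two particles of finite mass, several relativistic versions of Eq.~(\ref{Coulomb}) have been obtained from three-dimensional two-body equations~\cite{Quasi} or by extrapolating the one-loop correction~\cite{Arbuzov}. They disagree away from threshold, and none is the sum of a four-dimensional ladder.

Here we obtain such a sum. Spin drops out of the reduced equation of Ref.~\cite{Zhang}, so the simplest covariant ladder with that limit is the Wick-Cutkosky ladder~\cite{WC}, in which two scalars exchange a massless scalar. We work with this ladder throughout and keep retardation, recoil, and both poles of each propagator. The main result is the exact Sommerfeld factor, Eq.~(\ref{main}). The bound~(\ref{bound}), the threshold value~(\ref{threshold}), and the error estimate~(\ref{error}) follow from it.

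\section*{The vertex correction}

Let the particles have mass $m$ and total momentum $Q$. In the Euclidean metric, with $Q^2=-s$ and $D_\pm=(k\pm Q/2)^2+m^2$, the vertex function obeys
\begin{equation}\label{BS}
\Gamma(k)=1+\frac{\lambda m^2}{\pi^2}\int\frac{d^4k'\,\Gamma(k')}{(k-k')^2D_+(k')D_-(k')},
\end{equation}
where $\lambda=\alpha/\pi$ is real and nonzero. Closing the two legs gives the two-point function
\begin{equation}\label{Pi}
\Pi(s)=\frac1{\pi^2}\int\frac{d^4k\,\Gamma(k)}{D_+D_-}.
\end{equation}
The diagrams are summed at large negative $s$, and the sum is continued analytically in $s$. The term $\Pi_0$ without rungs contains a divergent real constant. Above threshold $\im\Pi_0=\pi v$, with $v=\sqrt{1-4m^2/s}$. As in the optical theorem approach~\cite{Fadin}, the Sommerfeld factor is
\begin{equation}\label{Sdef}
S=\frac{\im\Pi(s+i0)}{\pi v}.
\end{equation}
It includes the cuts through the rungs and needs no infrared regulator.

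The variables can be separated by the method of Wick and Cutkosky. For real $s<4m^2$, take $Q$ along the fourth axis and set
\begin{equation}
b=\sqrt{1-s/4m^2},\qquad R=mb .
\end{equation}
Introduce coordinates $\sigma\in\mathbb R$ and $\omega=(\hat{\bf k}\sin\gamma,\cos\gamma)\in S^3$ by
\begin{gather}
k_4=\Omega\sinh\sigma,\qquad {\bf k}=\Omega\,\hat{\bf k}\sin\gamma,\nonumber\\
\Omega=\frac{R}{\cosh\sigma-\cos\gamma}.
\end{gather}
Then $d^4k=\Omega^4d\sigma\,d^3\omega$ and $k^2+R^2=2R\Omega\cosh\sigma$. Since $D_\pm=k^2+R^2\pm k\cdot Q$, one finds
\begin{align}
D_+D_-&=4m^2\Omega^2(\sinh^2\sigma+b^2),\label{DD}\\
(k-k')^2&=2\Omega\Omega'[\cosh(\sigma-\sigma')-\omega\cdot\omega'].
\end{align}
With $\Gamma=2R\Phi/\Omega$ and $\Phi_0=\Omega/2R$, Eq.~(\ref{BS}) becomes
\begin{gather}
\Phi=\Phi_0+\int\frac{d\sigma'd^3\omega'}{8\pi^2}\,
\frac{V(\sigma')\,\Phi(\sigma',\omega')}{\cosh(\sigma-\sigma')-\omega\cdot\omega'},\label{Phi}\\
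V(\sigma)=\frac{\lambda}{\sinh^2\sigma+b^2}.
\end{gather}

Let $Y_n(\gamma)=\sin n\gamma/\sin\gamma$, with $n=1,2,\dots$. These harmonics are orthogonal on $S^3$ with squared norm $2\pi^2$, and their convolution is $Y_n*Y_l=2\pi^2\delta_{nl}Y_n/n$. Both the source and the kernel of Eq.~(\ref{Phi}) are expanded by
\begin{equation}
\frac1{2(\cosh\sigma-\cos\gamma)}=\sum_{n}e^{-n|\sigma|}Y_n(\gamma).
\end{equation}
The source lies in $L^1(\mathbb R;L^2(S^3))$, where the integral operator has norm at most $|\lambda|/b^2$. The ladder series therefore converges for $b^2>|\lambda|$. Its sum is
\begin{equation}\label{vertex}
\Gamma=2(\cosh\sigma-\cos\gamma)\sum_{n}\psi_n(\sigma)Y_n(\gamma),
\end{equation}
where
\begin{equation}\label{LS}
\psi_n(\sigma)=e^{-n|\sigma|}+\int\frac{d\sigma'}{2n}\,e^{-n|\sigma-\sigma'|}V(\sigma')\psi_n(\sigma').
\end{equation}

Equivalently, $(H+n^2)\psi_n=2n\delta(\sigma)$ with $H=-d^2/d\sigma^2-V$. Let $u_n$ solve $(H+n^2)u_n=0$ with $e^{n\sigma}u_n\to1$ as $\sigma\to+\infty$. Since $\psi_n$ is even and $\psi_n'(0^+)=-n$,
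\begin{equation}\label{Jost}
\psi_n(\sigma)=\frac{u_n(|\sigma|)}{f_n},\qquad f_n=-\frac{u_n'(0)}{n}.
\end{equation}
Here $f_n$ is the Jost function for even waves. The rule that the vertex correction is an inverse Jost function thus holds in four dimensions, harmonic by harmonic. These formulas continue $\Gamma$ to any coupling at which no $f_n$ vanishes.

The sum over $n$ can be done. Insert the spectral representation of $H$ and use the Fourier series
\[
\sum_n\frac{2n\sin n\gamma}{n^2+E}=\pi\frac{\sinh[(\pi-\gamma)\sqrt E]}{\sinh\pi\sqrt E}.
\]
This gives
\begin{align}\label{closed}
\Gamma={}&2\pi\,\frac{\cosh\sigma-\cos\gamma}{\sin\gamma}\nonumber\\
&\times\Big\langle\sigma\Big|\frac{\sinh[(\pi-\gamma)\sqrt H]}{\sinh\pi\sqrt H}\Big|0\Big\rangle .
\end{align}

Both legs approach the mass shell when $\gamma=\pi-iy$ and $y\to\infty$, since then $\Omega\to0$. For $\lambda>0$ the operator $H$ has finitely many negative eigenvalues. Let $-\kappa^2$ be the lowest, with normalized eigenfunction $\varphi>0$. It contributes a factor $\sinh\kappa y/\sin\pi\kappa$. The other bound states grow more slowly, and the continuum contributes $O(y)$. Hence, for $s<4m^2$,
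\begin{equation}\label{onshell}
\Gamma=\varphi(0)\,\frac{\pi\varphi(\sigma)}{\sin\pi\kappa}\,e^{\kappa y}\,[1+o(1)].
\end{equation}
At $\sigma=0$ we have $e^y\simeq4R^2/D_\pm$, so $e^{\kappa y}$ is the infrared singularity of the form factor. Its exact coefficient is fixed by a wave function at the origin.

\section*{The Sommerfeld factor}

In the new coordinates Eq.~(\ref{Pi}) reads
\[
\Pi=\frac{b^2}{\pi^2\lambda}\int d\sigma\,d^3\omega\,\Phi_0V\Phi .
\]
We use orthogonality and then Eq.~(\ref{LS}) at $\sigma=0$. Removing the term without rungs leaves
\begin{gather}
\Pi-\Pi_0=\frac{4b^2}{\lambda}\sum_nT_n,\label{series}\\
T_n=n[\psi_n(0)-1]-a_n,\quad a_n=\int_0^\infty\! e^{-2n\sigma}V d\sigma.\nonumber
\end{gather}
The $j$-rung part of $\psi_n$ is bounded by $(|\lambda|/n^2b^2)^j$, so this rearrangement is absolutely convergent for $b^2>|\lambda|$. Appendix A shows that the series~(\ref{series}) is analytic for $\im s>0$ and continuous up to the cut $s>4m^2$. It therefore gives the physical amplitude at every real coupling.

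On the cut, write
\begin{gather}
v=\tanh\chi,\qquad w=\sinh\chi,\qquad b^2=-w^2-i0,\nonumber\\
\eta=\frac{\alpha}{\sinh2\chi}=\frac{\alpha(1-v^2)}{2v}.
\end{gather}
The potential is now real except at $\sigma=\pm\chi$. By Eq.~(\ref{DD}), these are the points at which one constituent is on its mass shell. Near $\sigma=\chi$,
\begin{equation}
V\simeq\frac{\eta/\pi}{\sigma-\chi-i0}.
\end{equation}
This is a regular singular point with exponents $0$ and $1$. So $u_n$ is continuous there, and $u_n'$ is a continuous function minus $(\eta/\pi)u_n(\chi)\ln(\sigma-\chi-i0)$.

The current $\im(\bar u_nu_n')$ is constant on each side of $\chi$. It vanishes on the right, where $u_n$ is real. The logarithm gains $-i\pi$ on the left, so
\begin{equation}\label{current}
\im[\bar u_n(0)u_n'(0)]=\eta\,|u_n(\chi)|^2 .
\end{equation}
Dividing by $|f_n|^2$, we find
\begin{equation}\label{flux}
n\im\psi_n(0)=\eta\,|\psi_n(\chi)|^2 .
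\end{equation}
Also $\im a_n=\eta e^{-2n\chi}$ and $4w^2\eta/\lambda=2\pi v$. The imaginary part of Eq.~(\ref{series}) then gives
\begin{align}\label{ImT}
S&=1-\frac2\eta\sum_n\im T_n\nonumber\\
&=1+2\sum_n\big[e^{-2n\chi}-|\psi_n(\chi)|^2\big].
\end{align}
Since $1+2\sum_ne^{-2n\chi}=1/v$, the result is
\begin{equation}\label{main}
S=\frac1v-2\sum_{n=1}^\infty\left|\frac{u_n(\chi)}{f_n}\right|^2 ,
\end{equation}
for all $0<v<1$ and all real $\alpha$. This is the four-dimensional replacement for $S=|\psi(0)|^2$. Every term is determined by one ordinary differential equation.

Equation~(\ref{main}) has three consequences. The first is the bound
\begin{equation}\label{bound}
S\le\frac1v .
\end{equation}
However strong the force, $\im\Pi$ cannot exceed its value for free massless particles. The Coulomb factor violates this bound near $v=1$ for every $\alpha>0$, and at all velocities once $\alpha\ge1/\pi$.

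The bound is sharp. Take $\alpha>0$, so that $V<0$ on $(0,\chi)$. There $\im\psi_n$ solves the real equation $(H+n^2)\im\psi_n=0$ with zero initial slope. Comparison with $V=0$ gives $\im\psi_n(\chi)\ge\im\psi_n(0)\cosh n\chi$. Together with Eq.~(\ref{flux}), this implies
\begin{equation}\label{dominate}
|\psi_n(\chi)|\le\frac{n}{\eta\cosh n\chi}.
\end{equation}
Hence $S=1/v-O(\alpha^{-2})$ as $\alpha\to+\infty$ at fixed $v$.

The second consequence is the threshold value. Let $-\mu_j^2$ and $\varphi_j$ be the negative eigenvalues and the normalized real eigenfunctions of
\begin{equation}
H_*=-\frac{d^2}{dt^2}-\frac{\lambda}{1+t^2}
\end{equation}
on the line. Appendix B shows that, for every $\alpha>0$,
\begin{equation}\label{threshold}
\lim_{v\to0}vS=\frac{4\pi}{\alpha}\sum_j\mu_j\,\varphi_j(0)^2 .
\end{equation}
The step in the rate at threshold is thus given exactly by wave functions at the origin. For small $\alpha$ only one state contributes, and
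\begin{align}\label{thresholdweak}
\lim_{v\to0}\frac{S}{S_C}={}&1+\frac{2\alpha}{\pi}\big(3\ln\alpha+2\ln2+3\gamma_E-2\big)\nonumber\\
&+O(\alpha^2\ln^2\alpha),
\end{align}
where $\gamma_E$ is Euler's constant.

The third consequence is a weak-coupling formula valid over the whole range of velocities. With $p=(1-v)/(1+v)$, define
\begin{align}\label{X}
X={}&4\Li(p)+2\Li(-p)\nonumber\\
&+\ln p\,[2\ln(1-p)+\ln(1+p)].
\end{align}
Appendix C shows that the one-rung term of Eq.~(\ref{main}) is $2\eta X/\pi$. Appendix D controls all the other terms and gives
\begin{equation}\label{weak}
S=\pi\eta\coth\pi\eta+\frac{2\eta}{\pi}X+O\Big(\frac{\alpha^2\ln\alpha^{-1}}{v}\Big).
\end{equation}
This holds for $0<\alpha\le\alpha_0$ and $0<v<1$, where $\alpha_0$ and the implied constant are absolute.

To compare with Eq.~(\ref{Coulomb}), write $S_C=\pi\eta_0\coth\pi\eta_0+\pi\eta_0$ with $\eta_0=\alpha/2v$. We have $\eta_0-\eta=\alpha v/2$ and $X=\pi^2/2+O(v\ln(e/v))$. So the first two terms of Eq.~(\ref{weak}) differ from $S_C$ by $O(\alpha\ln(e/v))$. Using $S_C\ge\max(1,\pi\alpha/v)$, we conclude that
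\begin{equation}\label{error}
\sup_{0<v<1}\left|\frac{S}{S_C}-1\right|=O(\alpha\ln\alpha^{-1}).
\end{equation}
The three-dimensional result $|\psi(0)|^2$ is therefore the leading term of the exact answer, for any ratio $\alpha/v$. By Eq.~(\ref{thresholdweak}), the order of the error cannot be improved.

\section*{Concluding remarks}

The link between the vertex correction and the Jost function does not require a reduction to three dimensions. For massless scalar exchange it holds exactly in each $O(4)$ harmonic. It yields the Sommerfeld factor at all velocities and couplings, an optimal upper bound, and the size of the error in the Coulomb formula.

These are statements about the ladder sum. Crossed rungs and self-energies are omitted, so at large coupling $S$ should not be read as the cross section of a complete theory. The bound~(\ref{bound}) and the coefficient of $\alpha\ln\alpha$ belong to scalar exchange, and we do not claim them for QED.

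\appendix

\section*{Appendix}

Below, $C$ denotes an absolute constant whose value may change from line to line.

\section*{A}

We continue Eq.~(\ref{series}) to the cut. Let $\im s\ge0$, $s\ne4m^2$, and $\beta=|b|$, so that $\im b^2\le0$. Let $\mathcal C$ be the curve $\sinh\sigma=e^{-i\pi/4}\tau$, $\tau\ge0$, starting at $\sigma=0$, and let $r$ be its arc length. Between $\mathcal C$ and the positive axis $\im\sinh^2\sigma<0$. Thus $V$ has no pole there, and $u_n$ can be computed along $\mathcal C$. On the cut this path passes below $\sigma=\chi$, as the $i0$ prescribes.

From $d\sigma/d\tau=e^{-i\pi/4}(1-i\tau^2)^{-1/2}$ we get $r\le\tau$ and $-\pi/4\le\arg d\sigma\le0$. The angle between $-i\tau^2$ and $b^2$ is at most $\pi/2$, so
\begin{equation}\label{Vbound}
|V|\le\frac{\sqrt2|\lambda|}{\tau^2+\beta^2}\le\frac{3|\lambda|}{(r+\beta)^2}.\tag{A.1}
\end{equation}
The Volterra series for $e^{n\sigma}u_n$ along $\mathcal C$ is then dominated by that of $\exp(3|\lambda|/n\beta)$. Hence $u_n(0)$ and $u_n'(0)$ are analytic for $\im s>0$ and continuous up to the real axis, away from $s=4m^2$.

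The Jost function does not vanish in the region we need. Suppose $u_n'(0)=0$. If $\im s>0$, then
\[
\int_0^\infty\big[|u_n'|^2+(n^2-V)|u_n|^2\big]d\sigma=0 .
\]
This is impossible because $\im V$ has a fixed nonzero sign. If $s$ is on the cut, Eq.~(\ref{current}) gives $u_n(\chi)=0$, and $u_n$ is regular at $\chi$. The same integral then vanishes separately over $(0,\chi)$ and $(\chi,\infty)$. But $V<0$ on one of these intervals, which is again a contradiction.

It remains to bound the terms. The function $z=n+u_n'/u_n$ satisfies the Riccati equation
\begin{gather}
z=K(V+z^2),\nonumber\\
(Kf)(\sigma)=\int_\sigma^\infty e^{-2n(\sigma'-\sigma)}f(\sigma')\,d\sigma' .\tag{A.2}
\end{gather}
On $\mathcal C$ the exponential is at most $e^{-n(r'-r)}$ in modulus. So $|f|\le(r+\beta)^{-2}$ implies $|Kf|\le2\Lambda$, where
\[
\Lambda=\frac1{(r+\beta)[1+n(r+\beta)]}.
\]
In the norm $\|f\|=\sup|f|/\Lambda$, this gives
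\[
\|KV\|\le6|\lambda|,\qquad \|K(fg)\|\le\frac{2\|f\|\|g\|}{(1+n\beta)^2}.
\]
If $|\lambda|\le(1+n\beta)^2/100$, the map in Eq.~(A.2) is a contraction of the ball $\|z\|\le12|\lambda|$. Its fixed point gives a decaying solution $\exp(-n\sigma+\int z)$, which is a multiple of $u_n$.

At $\sigma=0$, denote the values of $z$, $KV$, and $K[(KV)^2]$ by $z_n$, $a_n$, and $d_n$. Iterating the two norm estimates yields
\begin{align}
|z_n|,\ |a_n|&\le\frac{C|\lambda|}{\beta(1+n\beta)},\nonumber\\
|z_n-a_n|&\le\frac{C\lambda^2}{\beta(1+n\beta)^3},\nonumber\\
|z_n-a_n-d_n|&\le\frac{C|\lambda|^3}{\beta(1+n\beta)^5}.\label{zbound}\tag{A.3}
\end{align}
Since $\psi_n(0)=n/(n-z_n)$,
\begin{equation}\label{T}
T_n=z_n-a_n+\frac{z_n^2}{n-z_n}.\tag{A.4}
\end{equation}
For any $\lambda$, the contraction condition holds at large $n$. So $T_n=O(n^{-3})$, locally uniformly in $s$, which proves the continuation.

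\section*{B}

We derive Eqs.~(\ref{threshold}) and (\ref{thresholdweak}). Let $\lambda>0$, and let $\chi\to0$ with $n\chi\to x>0$. In the variable $t=\sigma/b$, with $b=-iw$, the curve $\mathcal C$ tends to the ray $\arg t=\pi/4$. Also $b^2V\to\lambda/(1+t^2)$ and $nb\to\nu=-ix$. By Eq.~(\ref{Vbound}), the limit may be taken term by term in the Volterra series. Thus
\[
\psi_n(0)\to-\nu u(0)/u'(0),
\]
where $u$ solves $(H_*+\nu^2)u=0$ and decays along the ray. The denominator is nonzero, since $u\sim e^{ixt}$ carries a current on the real axis.

The same expression equals $2\nu g(\nu)$ for large real $\nu$, where
\[
g(\nu)=\langle0|(H_*+\nu^2)^{-1}|0\rangle=\int\frac{d\rho(E)}{E+\nu^2}.
\]
By analyticity the equality extends to the fourth quadrant, and by continuity to its edge $\nu=-ix$. The measure $\rho$ is positive, and $\int d\rho/(1+|E|)<\infty$.

Equation~(\ref{dominate}) bounds $|\psi_n(\chi)|^2$ by $Cx^2/(\alpha\cosh x)^2$ for $\chi\le1$, with $x=n\chi$. The sum in Eq.~(\ref{main}) therefore tends to an integral by dominated convergence. Using Eq.~(\ref{flux}) and $n/\eta\to2x/\pi\lambda$, we get
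\begin{equation}\label{contour}
\lim_{v\to0}vS=1+\frac8{\pi\lambda}\im\int_0^{-i\infty}F(\nu)\,d\nu,\tag{B.1}
\end{equation}
where $F=\nu^2g-\nu/2$.

Now rotate the contour to just below the positive real axis. The estimates~(\ref{zbound}) hold along the ray throughout the fourth quadrant, with $|\nu|$ for $n$ and $\beta=1$. They give $F=\lambda/4\nu+O(|\nu|^{-2})$. The large arc thus contributes $-i\pi\lambda/8$ to the integral, and cancels the $1$ in Eq.~(\ref{contour}).

For the small arc, average over radii between $\epsilon$ and $2\epsilon$. The singularity of $1/|E+\nu^2|$ is integrable in the plane. So the average of $\int|\nu^2g||d\nu|$ is at most $C\epsilon^3\int d\rho/(\epsilon^2+|E|)=O(\epsilon)$. The small arcs therefore vanish along a sequence of radii.

On the real axis $F$ is real, with poles at $\mu_j$ of residue $\mu_j\varphi_j(0)^2/2$. Each adds $\pi$ times its residue to the imaginary part. This proves Eq.~(\ref{threshold}).

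For small $\lambda$ and $|\arg\nu|\le\pi/4$, the Riccati equation can be solved on the real $t$ axis, with the same estimates. Write $z(\nu)$, $a(\nu)$, and $d(\nu)$ for the values at $t=0$. Then $g=1/[2(\nu-z(\nu))]$ and $|z|\le12\lambda$. For small $\nu$,
\begin{align*}
a(\nu)&=\lambda\int_0^\infty\frac{e^{-2\nu t}dt}{1+t^2}\\
&=\lambda\Big[\frac\pi2+2\nu(\ln2\nu+\gamma_E-1)+O(|\nu|^2)\Big].
\end{align*}
Moreover, $KV=\lambda\operatorname{arccot}t+O(\lambda|\nu|\ln|\nu|^{-1})$ and $|KV|\le C\lambda/(1+t)$. Since $\int_0^\infty\operatorname{arccot}^2t\,dt=\pi\ln2$, we find
\[
d(\nu)=\lambda^2\big[\pi\ln2+O(|\nu|\ln^2|\nu|)\big].
\]

All poles of $g$ on the positive axis thus lie in the disk $|\nu-\pi\lambda/2|\le\pi\lambda/4$. In this disk,
\begin{align*}
z(\nu)={}&\frac{\pi\lambda}2+\pi\lambda^2\ln2+2\lambda\nu(\ln2\nu+\gamma_E-1)\\
&+O(\lambda^3\ln^2\lambda).
\end{align*}
By Rouch\'e's theorem, $\nu=z(\nu)$ has exactly one root $\mu$ there. Cauchy's estimate allows us to differentiate the expansion. Hence
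\begin{align*}
\frac{2\mu}{\alpha}&=1+2\lambda(\ln2\alpha+\gamma_E-1)+O(\lambda^2\ln^2\lambda),\\
z'(\mu)&=2\lambda(\ln\alpha+\gamma_E)+O(\lambda^2\ln^2\lambda).
\end{align*}
The residue of $g$ gives $\varphi_1(0)^2=\mu/[1-z'(\mu)]$ for this state. Substitution in Eq.~(\ref{threshold}) yields Eq.~(\ref{thresholdweak}).

\section*{C}

We compute the one-rung term $S^{(1)}$. Insert the first iterate of Eq.~(\ref{LS}) in Eq.~(\ref{ImT}) and sum over $n$. With P denoting the principal value,
\[
S^{(1)}=2\,{\rm P}\!\int_{-\infty}^\infty V\ln\big(1-e^{-\chi-|\sigma|-|\sigma-\chi|}\big)d\sigma .
\]
Put $q=e^{-2|\sigma|}$ and recall that $p=e^{-2\chi}$. The exponential equals $pq$ for $\sigma<0$ and $\min(p,q)$ for $\sigma>0$. On either half-line the measure $V|d\sigma|$ becomes $(\eta/\pi)W'(q)\,dq$, where
\[
W=\ln\Big|\frac{1-pq}{p-q}\Big| .
\]
Integrating by parts, and then substituting $\xi=(p-q)/(1-pq)$, we obtain
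\begin{align*}
\frac{\pi S^{(1)}}{2\eta}={}&\int_0^1\frac{pW\,dq}{1-pq}+\int_0^p\frac{W\,dq}{1-q}\\
={}&-\int_{-1}^p\frac{p\ln|\xi|}{1-p\xi}\,d\xi\\
&-\int_0^p\Big(\frac1{1+\xi}+\frac p{1-p\xi}\Big)\ln\xi\,d\xi\\
={}&2\Li(p^2)-2\Li(-p)\\
&+\ln p\,[2\ln(1-p^2)-\ln(1+p)].
\end{align*}
This equals $X$, because $\Li(p^2)=2\Li(p)+2\Li(-p)$. As $v\to0$ it reproduces the familiar term $\pi\alpha/2v$.

\section*{D}

We prove Eq.~(\ref{weak}). Let $\lambda>0$ be small, so that Eq.~(\ref{zbound}) holds for all $n$ with $\beta=w$. Put
\[
\zeta=\lambda/w,\qquad L=\ln\lambda^{-1},\qquad h=i\eta .
\]
Then $\eta\le\pi\zeta/2$ always, and $\eta\ge\zeta$ when $w\le1$.

The part of $T_n$ of order $\lambda^2$ is $d_n+a_n^2/n$. By Appendix C, it contributes $2\eta X/\pi$ to Eq.~(\ref{ImT}). Furthermore,
\[
1-\frac2\eta\sum_n\im\frac{h^3}{n(n-h)}=\pi\eta\coth\pi\eta .
\]
By Eq.~(\ref{T}), the remainder in Eq.~(\ref{weak}) is therefore $-2/\eta$ times the imaginary part of $\sum_n(z_n-a_n-d_n+E_n)$, where
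\begin{equation}
E_n=\frac{z_n^2}{n-z_n}-\frac{a_n^2}n-\frac{h^3}{n(n-h)}.\tag{D.1}
\end{equation}
Since $\lambda\zeta^2/\eta=2\lambda^2/\pi v$, it suffices to bound this imaginary part by $C\lambda\zeta^2L$. Equation~(\ref{zbound}) gives $\sum_n|z_n-a_n-d_n|\le C\lambda\zeta^2$ at once. We split the sum over $E_n$ into three ranges.

\textbf{I}) For $n>1/w$ we have $|z_n|\le C\lambda n\le n/2$. Thus
\[
|E_n|\le\frac{C\lambda\zeta^2}{n(1+nw)^4}+\frac{C\zeta^3}{n^2},
\]
and the sum is at most $C\lambda\zeta^2$. If $w>1$, this covers all $n$.

In the other two ranges $n\le1/w$. Then $w\le1$, and $\eta$ is comparable to $\zeta$. Put $\ell_n=\ln(e/nw)$. The measure in Appendix C gives $a_0\equiv\int_0^\infty Vd\sigma=h-2\lambda\chi/\sinh2\chi$. By Eq.~(\ref{Vbound}),
\[
|a_n-a_0|\le C\lambda\int_0^\infty\frac{\min(nr,1)}{(r+w)^2}\,dr\le C\lambda n\ell_n .
\]
We also know that $\im a_n=\eta e^{-2n\chi}$ and $|z_n-a_n|\le C\lambda\eta$. Hence
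\begin{align}
|a_n-h|&\le C\lambda n\ell_n,\nonumber\\
|\re z_n|&\le C\lambda(\eta+n\ell_n),\nonumber\\
|\im z_n-\eta|&\le C\lambda(\eta+n).\label{near}\tag{D.2}
\end{align}
If $nw$ is below a small absolute constant, these bounds give $|z_n-h|\le\eta/4$. Otherwise $|z_n|$ and $\eta$ are at most $n/2$, for small enough $\lambda$. In both cases $|n-z_n|\ge(n+\eta)/4$.

\textbf{II}) For $n\le\eta$, write
\[
E_n=\Big[\frac{z_n^2}{n-z_n}-\frac{h^2}{n-h}\Big]-\frac{a_n^2-h^2}{n}.
\]
The bracket is at most $C|z_n-h|$ in modulus. So $|E_n|\le C\lambda\eta\ell_n$ by Eq.~(\ref{near}). Since $\eta w\ge\lambda$, we have $\sum_{n\le\eta}\ell_n\le C\eta L$. The sum is at most $C\lambda\eta^2L$.

\textbf{III}) For $\eta<n\le1/w$, write
\begin{align*}
E_n={}&\frac{z_n^2-a_n^2}n+\frac{z_n^3-h^3}{n^2}\\
&+\frac1{n^2}\Big[\frac{z_n^4}{n-z_n}-\frac{h^4}{n-h}\Big].
\end{align*}
In this range $\ell_n\le CL$ and $\sum1/n\le CL$. The first term is bounded by $C\lambda\eta^2/n$, and the last by $C\lambda\eta^3\ell_n/n^2$. Each sums to at most $C\lambda\eta^2L$.

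For the middle term we need only the imaginary part,
\[
\im(z_n^3-h^3)=3(\re z_n)^2\im z_n-(\im z_n)^3+\eta^3 .
\]
By Eq.~(\ref{near}), its modulus is at most $C(\eta\lambda^2n^2\ell_n^2+\lambda\eta^2n)$. Divide by $n^2$ and use $\sum_{n\le1/w}\ell_n^2\le C/w$. The sum is again at most $C\lambda\eta^2L$, which completes the proof.

\section*{E}

The $O(4)$ separation is due to Wick and Cutkosky~\cite{WC}, and it has long been applied to the inhomogeneous scattering equation~\cite{Okubo}. Equations~(\ref{vertex})--(\ref{closed}) apply that method to a pointlike source. Its relation to dual conformal symmetry is explained in Ref.~\cite{CaronHuot}, where logarithms of the coupling in the spectrum are traced to soft scalar exchange. Up to its sign, the exponent $\kappa$ is the ladder cusp anomalous dimension of Ref.~\cite{Correa}. The associated wave functions determine structure constants of cusped Wilson lines~\cite{Cavaglia}. The massive amplitude of the related supersymmetric theory was studied at fixed order, and matched to the Coulomb result at threshold, in Ref.~\cite{Bruser}.

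The operator $H_*$ is known from the ladder static potential~\cite{Erickson}. The expansion of $\mu$ in Appendix B agrees with Eq.~(1.7) of Ref.~\cite{Beccaria}, and the contour argument there is of the kind used for trace formulas~\cite{Deift}. The function $X$ is also known. It occurs in the first radiative correction to pair production in QED~\cite{Schwinger}, and it serves here as a check.

To our knowledge, the exact factor~(\ref{main}), the bound~(\ref{bound}), the threshold formulas~(\ref{threshold}) and (\ref{thresholdweak}), and the uniform estimates~(\ref{weak}) and (\ref{error}) are new.

\end{document}
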